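\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathfrak M}
\newcommand{\XX}{\mathcal X}
\DeclareMathOperator{\Kah}{Kah}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\begin{center}
{\LARGE\bf Hyperk\"ahler 3-planes and MBM classes}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a simple hyperk\"ahler manifold. Amerik and Verbitsky proved that
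its MBM classes are invariant under deformation, and that their orthogonal
hyperplanes cut the positive cone into monodromy translates of K\"ahler cones
of birational models. We give a short proof, based on two lemmas about the
3-planes in $H^2(M,\R)$ spanned by hyperk\"ahler triples. The first is proved
by exchanging three vectors, the second by Hurwitz's theorem on zeros of
holomorphic functions. The proof also shows that the hyperplanes are locally
finite, for every value of $b_2$ and without ergodic theory.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Walls of the K\"ahler cone: an overview}

Let $M$ be a simple hyperk\"ahler manifold. If $M$ is a K3 surface, the
hyperplanes orthogonal to the $(-2)$-classes of type $(1,1)$ divide the
positive cone into chambers, one of which is the K\"ahler cone. Amerik and
Verbitsky \cite{AV1} extended this picture to all dimensions, with
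{\bf MBM classes} in place of $(-2)$-classes. The purpose of this note is to
give a simpler proof of their theorem.

The original proof takes place in the non-Hausdorff space $\Teich_z$ of complex
structures for which a class $z$ has type $(1,1)$. It joins periods by chains
of generic twistor lines, using \cite[Proposition 5.8]{V}, and lifts the chains
to $\Teich_z$. Non-separated end points are then compared by means of Markman's
reflections, which in the non-projective case are obtained by deforming
rational curves. Independently, Mongardi \cite[Theorem 1.3]{Mo} proved the
deformation invariance of his {\bf wall divisors}, again by quoting twistor
connectivity and lifting chains. This is the shortest earlier argument that we
know. Another route, through deformations of minimal rational curves, is
outlined in the survey \cite{AV4}; see also \cite{BHT}.

The hyperplane of a wall divisor is required to miss all chambers, while that
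of an MBM class is required to carry a face of one. To pass from the first
property to the second, one has to exclude an accumulation of walls. Local
finiteness of the walls is usually deduced from the boundedness of squares of
MBM classes \cite[Theorem 3.17]{AV3}. That result uses homogeneous dynamics,
assumes $b_2\geq5$, and itself builds on \cite{AV1}.

We work with a single subset of a Grassmannian: the set of
{\bf hyperk\"ahler 3-planes} $\langle\omega_I,\omega_J,\omega_K\rangle$ in
$H^2(M,\R)$. We prove two facts about it.
\begin{itemize}
\item If $W$ is hyperk\"ahler, $W'$ is a positive 3-plane, and every rational
class orthogonal to $W'$ is orthogonal to $W$, then $W'$ is hyperk\"ahler
(Lemma \ref{exchange}). We write down two intermediate 3-planes, and this
replaces the connectivity theorem, the lifting and the space $\Teich_z$.
\item The negative lines orthogonal to no hyperk\"ahler 3-plane do not
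accumulate at a negative line (Lemma \ref{discrete}). This is Hurwitz's
theorem, applied on a disc constructed by Huybrechts.
\end{itemize}
The rest is convex geometry. We quote the Torelli theorem in Markman's form,
which makes reflections unnecessary, and the proof of the main theorem does not
deform any curves.

Several of the ideas are older. Moving between twistor families at a generic
member, one vector at a time, comes from the proofs of surjectivity of the
period map (see \cite{H1,H3}). Doing so orthogonally to a fixed class is the
idea of \cite{AV1,Mo}. Looijenga \cite[Lemma 3.6]{L} simplified the use of
twistor chains in the proof of the Torelli theorem in a similar spirit. Our
working definition of a wall is one of the characterizations in
\cite[Theorem 5.15]{AV1}, and the removal of a set of codimension two in
Proposition \ref{chambers} follows \cite[Theorem 6.2]{AV1}. In \cite{AV2} the
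set of hyperk\"ahler 3-planes is determined as a consequence of \cite{AV1};
we argue in the opposite direction.

\subsection{Hyperk\"ahler manifolds and their cones}

\begin{definition}
In this note a {\bf (simple) hyperk\"ahler manifold} is a simply connected
compact K\"ahler manifold whose holomorphic 2-forms are the multiples of one
symplectic form.
\end{definition}

We write $q$ for the Bogomolov--Beauville--Fujiki form and put $q(v)=q(v,v)$.
Its signature is $(3,b_2-3)$ on $H^2(M,\R)$ and $(1,b_2-3)$ on $H^{1,1}(M,\R)$.
The words positive, negative and orthogonal refer to $q$; a positive subspace
is a positive definite one. The {\bf positive cone} $\Pos(M)$ is the component
of the set of positive real $(1,1)$-classes which contains the K\"ahler cone
$\Kah(M)$. We denote by $\NS(M)$ the space of \emph{rational} $(1,1)$-classes.
The class of a curve $C$ is the element $c\in\NS(M)$ with $q(c,v)=\int_Cv$ for
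all $v$.

A {\bf birational model} of $M$ is a hyperk\"ahler manifold with a bimeromorphic
map to $M$. Such a map is an isomorphism in codimension one, and identifies the
second cohomology groups. The {\bf monodromy group} consists of the isometries
of $H^2(M,\Z)$ given by parallel transport in families of hyperk\"ahler
manifolds.

\begin{definition}
A {\bf K\"ahler--Weyl chamber} of $M$, or simply a {\bf chamber}, is a cone
$\gamma(\Kah(M'))$, where $M'$ is a birational model and $\gamma$ is a monodromy
operator preserving the Hodge decomposition.
\end{definition}

\begin{definition}[{\cite[Definition 1.13]{AV1}}]
A hyperplane {\bf carries a face} of an open convex cone if a non-empty open
subset of the hyperplane lies in the boundary of the cone. A negative class
$z\in\NS(M)$ is {\bf MBM} (monodromy birationally minimal) if there is a
monodromy operator $\gamma$, with $\gamma(z)$ of type $(1,1)$, such that
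$\gamma(z)^\bot\subset H^{1,1}(M,\R)$ carries a face of the K\"ahler cone of a
birational model.
\end{definition}

\subsection{Main results}

\begin{theorem}[{cf.\ \cite[Theorems 1.15, 1.17, 1.19]{AV1}}]\label{main}
Let $M$ be a hyperk\"ahler manifold.
\begin{description}
\item[(i)] Let $z\in\NS(M)$ be negative, and let $M'$ be a deformation of $M$ on
which the parallel transport of $z$ has type $(1,1)$. Then $z$ is MBM on $M$ if
and only if it is MBM on $M'$.
\item[(ii)] The hyperplanes orthogonal to the MBM classes of $M$ are locally
finite in $\Pos(M)$. The connected components of their complement in $\Pos(M)$
are exactly the K\"ahler--Weyl chambers. In particular, $\Kah(M)$ is one of
these components.
\item[(iii)] Suppose that $\NS(M)=\Q z$ with $z$ negative. Then $z$ is MBM if
and only if a non-zero multiple of $z$ is the class of a curve. The curve can
be chosen rational.
\end{description}
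\end{theorem}

\begin{proof} See Section \ref{sec-chambers}. \end{proof}

\begin{remark}
There is no assumption on projectivity or on $b_2$. In (i), the class $z$ need
not have type $(1,1)$ on the intermediate fibres of the deformation.
\end{remark}

Theorem 1.17 of \cite{AV1} includes a supplement on {\bf divisorial} classes,
that is, negative rational multiples of classes of effective divisors. We prove
it too, for completeness. It is not used in the proof of Theorem \ref{main}.

\begin{proposition}\label{divisorial}
Let $z$ be negative, and let $M'$ be a deformation of $M$ with
$\NS(M)=\NS(M')=\Q z$. If $z$ is divisorial on $M$, it is divisorial on $M'$.
\end{proposition}

\begin{proof} See Section \ref{sec-div}. \end{proof}

We do not revisit the application of these results to the cone conjecture
\cite[Theorem 1.21]{AV1}.

\section{Periods, twistor families and the Torelli theorem}\label{sec-known}

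This section lists the results used in the proof of Theorem \ref{main}. All of
them predate \cite{AV1}. We assume $b_2\geq4$, since for $b_2=3$ the positive
cone is a ray and there is nothing to prove.

Put $V=H^2(M,\R)$ and $V_\Q=H^2(M,\Q)$. Let $\MM$ be the connected component of
the moduli space of marked hyperk\"ahler manifolds which contains $M$ with the
identity marking. It contains every deformation of $M$, marked by parallel
transport, and the monodromy group acts on it by changing the markings. For
$X\in\MM$ we use the marking to write $H^2(X,\R)=V$. The {\bf period} of $X$ is
the oriented positive 2-plane $P_X\subset V$ spanned by the real and imaginary
parts of the symplectic form. Thus $H^{1,1}(X,\R)=P_X^\bot$.

\begin{theorem}[Torelli theorem]\label{torelli}
(Beauville, Huybrechts, Verbitsky, Markman; see \cite{V} and
\cite[Theorems 1.3, 1.4, 2.2]{Ma1}.)
\begin{description}
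\item[(a)] The map $X\mapsto P_X$ is a surjective local isomorphism from $\MM$
to the complex manifold of oriented positive 2-planes in $V$. Points of $\MM$
with the same period are bimeromorphic.
\item[(b)] The chambers of $X$ are the cones $\Kah(Y)$, where $Y\in\MM$ has the
same period as $X$. They are pairwise disjoint open convex subsets of $\Pos(X)$.
\end{description}
\end{theorem}

\begin{theorem}[Twistor family]\label{twistor}
(See \cite[1.13, 1.17]{H1}.) Let $X\in\MM$, $\kappa\in\Kah(X)$ and
$W=P_X+\R\kappa$. Every oriented 2-plane in $W$ is the period of some $Y\in\MM$
which has a K\"ahler class in $W$.
\end{theorem}

\begin{theorem}[Kodaira--Spencer \cite{KS}]\label{stability}
In a smooth proper family of K\"ahler manifolds $X_s$, the K\"ahler classes form
an open subset of the bundle with fibres $H^{1,1}(X_s,\R)$.
\end{theorem}

As usual, ``very general'' means outside a countable union of nowhere dense
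closed subsets.

\begin{theorem}[Huybrechts]\label{huy}
(\cite[Corollary 3.3, Proposition 2.3]{H2}.) Let $X$ be a hyperk\"ahler manifold.
\begin{description}
\item[(a)] If $X$ contains no rational curve, then $\Kah(X)=\Pos(X)$.
\item[(b)] Let $\alpha\in\Pos(X)$ be very general. There are smooth proper
families $(X_s)$ and $(X'_s)$ of hyperk\"ahler manifolds over a disc, with
$X_0=X$, and an isomorphism between them over the punctured disc, such that the
resulting identification of cohomology takes $\alpha$ to a K\"ahler class on
$X'_0$.
\end{description}
\end{theorem}

Part (b) is the starting point of the Huybrechts--Boucksom description of the
K\"ahler cone, on which \cite{AV1} relies, so it is not an additional
prerequisite.

\begin{remark}\label{disc}
In (b), the $(1,1)$-part of $\alpha$ on $X_s$ is K\"ahler for all small
$s\neq0$. This is Theorem \ref{stability} for the family $(X'_s)$.
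\end{remark}

\section{Hyperk\"ahler 3-planes and wall vectors}

\subsection{The exchange lemma}

\begin{definition}
A positive 3-plane $W\subset V$ is {\bf hyperk\"ahler} if $W=P_X+\R\kappa$ for
some $X\in\MM$ and $\kappa\in\Kah(X)$. For a vector or a subspace $A$ of $V$ we
put $N(A)=A^\bot\cap V_\Q$. For example, $N(P_X)=\NS(X)$.
\end{definition}

\begin{claim}\label{dictionary}
The hyperk\"ahler 3-planes form a non-empty, open, monodromy invariant subset of
the Grassmannian. A class $\alpha\in\Pos(X)$ lies in a chamber of $X$ if and
only if $P_X+\R\alpha$ is hyperk\"ahler.
\end{claim}

\begin{proof}
The set is clearly non-empty and invariant. It is open by Theorems
\ref{torelli}(a) and \ref{stability}. If $\alpha$ lies in a chamber, then
$P_X+\R\alpha$ is hyperk\"ahler by Theorem \ref{torelli}(b). Conversely, if this
3-plane is hyperk\"ahler, Theorem \ref{twistor} gives $Y$ with period $P_X$ on
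which $\alpha$ or $-\alpha$ is K\"ahler. Since $\Kah(Y)\subset\Pos(X)$, it is
$\alpha$.
\end{proof}

\begin{lemma}\label{exchange}
Let $W$ be a hyperk\"ahler 3-plane and $W'$ a positive 3-plane with
$N(W')\subset N(W)$. Then $W'$ is hyperk\"ahler.
\end{lemma}

\begin{proof}
{\bf Step 1: one exchange.} \emph{Suppose that a hyperk\"ahler 3-plane $W_1$
and a positive 3-plane $W_2$ both contain a 2-plane $P$ with $N(P)=N(W_1)$.
Then $W_2$ is hyperk\"ahler.}

Indeed, Theorem \ref{twistor} gives $Y\in\MM$ with $P_Y=P$ and a K\"ahler class
in $W_1$. This class is orthogonal to $\NS(Y)=N(W_1)$, so $Y$ contains no
curves. By Theorem \ref{huy}(a), the positive line $W_2\cap P^\bot$ is spanned
by a K\"ahler class of $Y$.

{\bf Step 2: three exchanges.} A very general vector $v$ of a subspace $A$
satisfies $N(v)=N(A)$, because $V_\Q$ is countable. Choose $b\in W'$ with
$N(b)=N(W')$. The set of $a\in W$ with $q(a)q(b)>q(a,b)^2$ is open, and it is
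non-empty since it contains the non-zero vectors of $W\cap b^\bot$. Choose $a$
in this set with $N(a)=N(W)$. Then $\langle a,b\rangle$ is a positive 2-plane.
As $W$ and $W'$ have dimension three, there are non-zero vectors $a'\in W$ and
$b'\in W'$ orthogonal to $\langle a,b\rangle$. We obtain four positive 3-planes,
where consecutive ones contain the 2-plane written over the arrow:
\[
W\ \xrightarrow{\ \langle a',a\rangle\ }\ \langle a',a,b\rangle
\ \xrightarrow{\ \langle a,b\rangle\ }\ \langle a,b,b'\rangle
\ \xrightarrow{\ \langle b,b'\rangle\ }\ W'.
\]
Step 1 applies to the first arrow because $N(a)=N(W)$. By hypothesis
$N(W+W')=N(W')=N(b)$, so $N$ takes the same value on all subspaces of $W+W'$
which contain $b$. Hence Step 1 applies to the other two arrows as well.
\end{proof}

\subsection{Discreteness of wall vectors}

\begin{definition}
A negative vector $u\in V$ is a {\bf wall vector} if it is orthogonal to no
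hyperk\"ahler 3-plane. Equivalently, there is no $X\in\MM$ on which $u$ has type
$(1,1)$ and is orthogonal to a K\"ahler class.
\end{definition}

This notion does not involve the choice of a complex structure. It is invariant
under rescaling and under monodromy.

\begin{lemma}\label{discrete}
A sequence of pairwise non-proportional wall vectors $z_k$ cannot converge to a
negative vector $u$.
\end{lemma}

\begin{proof}
Suppose that it does. Dropping at most one term, we may assume that no $z_k$ is
proportional to $u$.

{\bf Step 1: $u$ is a wall vector.} If $u$ were orthogonal to a hyperk\"ahler
3-plane $W$, the orthogonal projections of $W$ to $z_k^\bot$ would converge to
$W$. They would be hyperk\"ahler for large $k$ by Claim \ref{dictionary}, which
is impossible.

{\bf Step 2: a disc.} The space $u^\bot$ has signature $(3,b_2-4)$, and a very
general positive 2-plane in it is orthogonal to none of the $z_k$. Let $X\in\MM$
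have such a plane as its period, and let $\kappa\in\Kah(X)$. By Step 1,
$q(\kappa,u)\neq0$. Since $u$ is a negative $(1,1)$-class, $q(\cdot,u)$ takes
both signs on $\Pos(X)$. Choose a very general $\alpha\in\Pos(X)$ with
$q(\kappa,u)\,q(\alpha,u)<0$, and take the family $(X_s)$ of Theorem
\ref{huy}(b).

Let $\kappa_s$ and $\alpha_s$ be the $(1,1)$-parts of $\kappa$ and $\alpha$ on
$X_s$. After shrinking the disc, both are K\"ahler for all $s\neq0$ (Theorem
\ref{stability} and Remark \ref{disc}), and there is a neighbourhood $U$ of $u$
in $V$ such that
\[
q(\kappa_s,v)\,q(\alpha_s,v)<0\qquad\text{for all $s$ and all $v\in U$.}
\]
The K\"ahler cone is convex, so for $s\neq0$ every $v\in U$ is orthogonal to a
K\"ahler class of $X_s$. Therefore \emph{no wall vector in $U$ has type $(1,1)$
on $X_s$ for $s\neq0$.}

{\bf Step 3: Hurwitz's theorem.} Let $\sigma_s\in V\otimes\C$ be a generator of
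$H^{2,0}(X_s)$ depending holomorphically on $s$. For $v\in V$, the holomorphic
function $f_v(s)=q(\sigma_s,v)$ vanishes exactly where $v$ has type $(1,1)$. By
Step 2 and the choice of $X$, the function $f_u$ vanishes at $0$ and nowhere
else, while for large $k$ the function $f_{z_k}$ has no zeros at all. But
$f_{z_k}\to f_u$ locally uniformly, which contradicts Hurwitz's theorem.
\end{proof}

\section{K\"ahler--Weyl chambers and MBM classes}\label{sec-chambers}

Fix $X\in\MM$. In this section $z^\bot$ is taken in $H^{1,1}(X,\R)$. A
{\bf wall} of $X$ is a hyperplane $z^\bot$, where $z\in\NS(X)$ is a wall vector.

\begin{proposition}\label{chambers}
The walls are locally finite in $\Pos(X)$, and the connected components of their
complement in $\Pos(X)$ are exactly the chambers.
\end{proposition}

\begin{proof}
{\bf Step 1: local finiteness.} Suppose that distinct walls $z_k^\bot$ contain
points converging to $\alpha\in\Pos(X)$. After rescaling and passing to a
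subsequence, the $z_k$ converge to a non-zero $(1,1)$-class orthogonal to
$\alpha$. Such a class is negative, contrary to Lemma \ref{discrete}.

{\bf Step 2: most points lie in chambers.} Let $\Omega$ be a component of the
complement; it is open by Step 1. Let $\Omega'$ be the set of $\alpha\in\Omega$
for which
\[
N(P_X+\R\alpha)=\NS(X)\cap\alpha^\bot
\]
has dimension at most one. It is obtained from $\Omega$ by removing countably
many linear subspaces of codimension two, so it is connected and dense in
$\Omega$. For $\alpha\in\Omega'$, the displayed space is zero or is spanned by a
negative class which is not a wall vector. In both cases it is contained in
$N(W)$ for some hyperk\"ahler $W$. By Lemma \ref{exchange} and Claim
\ref{dictionary}, $\alpha$ lies in a chamber.

{\bf Step 3: conclusion.} The chambers are open and disjoint, so the connected
set $\Omega'$ lies in a single chamber $K$. An open convex set is the interior
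of its closure, hence $\Omega\subset K$. On the other hand, every chamber is
connected and, by Claim \ref{dictionary}, meets no wall. Thus $\Omega=K$, and
every chamber arises in this way.
\end{proof}

\begin{proposition}\label{mbm-wall}
A negative class $z\in\NS(X)$ is MBM on $X$ if and only if it is a wall vector.
\end{proposition}

\begin{proof}
Let $z$ be a wall vector. Since $z$ is negative, $z^\bot$ meets $\Pos(X)$. By
local finiteness there is a ball in $\Pos(X)$, centred on $z^\bot$, which meets
no other wall. Each of the two open half-balls lies in a chamber, and $z^\bot$
carries a face of that chamber. So $z$ is MBM.

Conversely, suppose that $\gamma(z)^\bot$ carries a face of a chamber $K$, where
$\gamma$ is a monodromy operator with $\gamma(z)\in\NS(X)$. Isotropic vectors
are nowhere dense in $\gamma(z)^\bot$, so a non-empty open subset of
$\gamma(z)^\bot$ lies in $\partial K\cap\Pos(X)$. By Proposition \ref{chambers}
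this subset is covered by a locally finite family of walls, one of which must
equal $\gamma(z)^\bot$. Hence $\gamma(z)$ is a wall vector, and so is $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Proposition \ref{mbm-wall}, because $M$ and $M'$ lie in
$\MM$ and the notion of a wall vector depends only on $\MM$. Part (ii) is the
combination of Propositions \ref{chambers} and \ref{mbm-wall}.

Now let $\NS(M)=\Q z$. If $z$ is MBM, then $\Kah(M)\neq\Pos(M)$ by (ii). By
Theorem \ref{huy}(a), $M$ contains a rational curve, and its class is a non-zero
multiple of $z$. If $z$ is not MBM, then $\Kah(M)=\Pos(M)$ by (ii). Some
K\"ahler class is then orthogonal to $z$, so $M$ contains no curve. This proves
(iii).
\end{proof}

\section{Deformations of divisorial classes}\label{sec-div}

The method of this section is not new. It is the dimension count of Ran
\cite{R}, as used in \cite[Section 5]{Ma2} and \cite[Section 4]{AV1}; in Picard
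rank one it needs neither bend-and-break nor the rational quotient. We use three
known facts.
\begin{description}
\item[(1)] A prime divisor of negative square on a hyperk\"ahler manifold is
uniruled \cite[Proposition 4.7]{Bo}.
\item[(2)] The space of holomorphic maps from $\PP^1$ to a complex manifold $Z$
has dimension at least $\dim Z-\deg f^*K_Z$ at a map $f$ (cf.\
\cite[Section II.1]{K}).
\item[(3)] The union of all rational curves on a hyperk\"ahler manifold is
contained in countably many proper closed analytic subsets. This holds because
the cycle space has countably many components, all compact \cite{F}, and a
manifold with trivial canonical bundle is not uniruled.
\end{description}

\begin{proof}[Proof of Proposition \ref{divisorial}]
We may take $z$ integral. Let $D_z$ be the manifold of periods orthogonal to
$z$. It is connected, since the orthogonal complement of $z$ in $V$ has
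signature $(3,b_2-4)$. Let $A\subset D_z$ be the set of periods of manifolds in
$\MM$ which contain a prime divisor. By Theorem \ref{torelli}(a), this property
depends only on the period. It suffices to show that $A=D_z$. Let $E\subset M$
be a prime divisor, $\sigma$ the symplectic form, and $2n=\dim M$.

{\bf Step 1: a very general point $x\in E$ lies on exactly one rational curve
of $M$.} There is at least one, by (1). The class of any irreducible curve $C$
is a positive multiple of $[E]$, since both classes lie in $\Q z$ and pair
positively with a K\"ahler class. Thus $E\cdot C<0$ and $C\subset E$.

The non-constant maps $\PP^1\to M$ therefore form countably many families
$e\colon T\times\PP^1\to E$, with $T$ a connected manifold. Take $x$ in the
smooth locus $E_{\rm reg}$, outside the images of those $e$ which are nowhere
submersive onto $E_{\rm reg}$. For any of the other families, contracting
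$e^*\sigma$ with a tangent vector of $T$ gives a holomorphic 1-form on $\PP^1$,
which is zero. So the curves of the family are tangent to the line field
$\ker(\sigma|_{E_{\rm reg}})$ wherever $e$ is submersive, and by continuity at
all their points in $E_{\rm reg}$. Hence every rational curve through $x$
contains the germ of the leaf through $x$, and there is only one such curve $C$.

{\bf Step 2: $A$ has an interior point.} Let $\XX\to B$ be the universal
deformation of $M$ over a small ball $B$ of periods. Put $B_z=B\cap D_z$ and
$d=\dim\XX$. Let $f\colon\PP^1\to C$ be the normalization, with $f(0)=x$. By
(2), $f$ lies on a component $H$ of the space of maps $\PP^1\to\XX$ with
$\dim H\geq d$. Every map in $H$ has its image in a fibre, with class a non-zero
multiple of $z$, so this fibre lies over $B_z$.

Consider $\ev\colon H\to\XX$, $g\mapsto g(0)$. By Step 1, its fibre over $x$
consists of reparametrizations of $f$ and has dimension at most two. So $\ev(H)$
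contains a locally closed submanifold $\Sigma$ of dimension
$d-2=\dim B_z+2n-1$. Shrinking $\Sigma$, we may assume that $\Sigma\to B_z$ has
constant rank. Its fibres have dimension at most $2n-1$ by (3). Hence it is a
submersion, with fibres of dimension exactly $2n-1$. By (3) again, its open
image is contained in $A$.

{\bf Step 3: the interior $A^\circ$ of $A$ is closed in $D_z$.} Let $P$ be a
point of its closure. By Theorem \ref{torelli}(a), a small connected
neighbourhood $O$ of $P$ in $D_z$ carries a family of manifolds $Y_t\in\MM$ with
period $t$, and a family of line bundles $L_t$ of class $z$. The sets
\[
O_m=\{t\in O\mid h^0(Y_t,L_t^m)>0\},\qquad m\in\Z\setminus\{0\},
\]
are closed, analytic and contained in $A$. A very general point $t$ of the
non-empty open set $O\cap A^\circ$ has $\NS(Y_t)=\Q z$, and so lies in some
$O_m$. By Baire's theorem one of the $O_m$ has an interior point, and therefore
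equals $O$. Thus $P\in A^\circ$. Since $D_z$ is connected, $A=D_z$.
\end{proof}

\end{document}
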